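\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}

\title[Mean curvature Lane--Emden equation and Ricci curvature]{The Lane--Emden equation for the mean curvature operator and Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
-\dive\frac{Du}{\sqrt{1+|Du|^2}}=u^p
\]
on complete manifolds of dimension $n\ge3$ with nonnegative Ricci curvature. We show that the Liouville property in this class has a sharp exponent $p_*(n)$, lying strictly between $n/(n-2)$ and $(n+2)/(n-2)$. Below it no such manifold carries a positive solution, while above it some carry ground states. In $\R^n$ this answers a question of Ni and Serrin in the negative on an explicit interval of exponents, with no symmetry or decay assumption. The proof rests on a differential inequality for the largest slope of $u$ on its level sets.
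\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 35J93, 35B53, 35R01, 53C21.}

\smallskip
\noindent\underline{Keywords}: mean curvature operator, Liouville theorems, Ricci curvature, level sets.

\section{Introduction and statement of the results}

The equation
\begin{equation}\label{eq}
-\dive\frac{Du}{\sqrt{1+|Du|^2}}=u^p,\qquad p>1,
\end{equation}
describes graphs whose mean curvature is a power of the height. For small slopes it reduces to the Lane--Emden equation $-\Delta u=u^p$. Gidas and Spruck \cite{GS} proved that the latter has no positive solution on any complete manifold of dimension $n\ge3$ with nonnegative Ricci curvature when $p<(n+2)/(n-2)$, and this range is optimal.

The picture for \eqref{eq} is incomplete already in $\R^n$. Ni and Serrin \cite{NS1,NS2} studied radial \emph{ground states}, that is, positive entire solutions vanishing at infinity. They showed that these exist for $p\ge (n+2)/(n-2)$ and do not exist for $p\le n/(n-2)$, and they asked what happens in between. Nonexistence for $p\le n/(n-2)$ was extended to all positive supersolutions by Mitidieri and Pohozaev \cite{MP}. In the intermediate range, Cl\'ement, Man\'asevich and Mitidieri \cite{CMM} excluded radial ground states of small height. Del Pino and Guerra \cite{dPG} then proved that ground states \emph{do} exist in $\R^n$, $n\ge3$, when $p$ is below $(n+2)/(n-2)$ and close enough to it. So the Gidas--Spruck theorem does not carry over to \eqref{eq} with the same exponent.

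\smallskip

The purpose of this paper is to find the exponent with which it does. Manifolds are connected and without boundary, and solutions are of class $C^2$, hence smooth.

\begin{theorem}\label{main}
For every $n\ge3$ there is an exponent $p_*=p_*(n)$, with
\begin{equation}\label{bounds}
\frac{n+\frac14}{n-2}<p_*<\frac{n+2}{n-2},
\end{equation}
such that the following hold.
\begin{enumerate}
\item[(i)] If $1<p<p_*$, then \eqref{eq} has no positive solution on any complete $n$-dimensional Riemannian manifold with nonnegative Ricci curvature.
\item[(ii)] If $p>p_*$, then \eqref{eq} has a ground state for some complete rotationally symmetric metric on $\R^n$ with nonnegative sectional curvature.
\end{enumerate}
\end{theorem}

No bound on $u$, on its gradient, or on the volume growth is assumed in (i). The exponent is given by a one-dimensional min--max problem. Call \emph{profile} a smooth function $P:(0,b]\to(0,1)$, with $b>0$ arbitrary, such that
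\[
P(0^+)=0,\qquad P'>-1,\qquad P'(b)<-\frac1n,
\]
and set
\begin{equation}\label{L}
\LL P(y)=y\left[(1+nP')K(P)-\frac{P''}{1+P'}\right],\qquad K(z)=\frac{1-z}{(n-1)z(2-z)}.
\end{equation}
Then
\begin{equation}\label{minmax}
\frac{p_*}{p_*+1}=\sigma_*:=\inf_{P\ \mathrm{profile}}\ \sup_y\ \LL P(y).
\end{equation}
In high dimension this formula determines the limiting position of $p_*$ in the Ni--Serrin interval.

\begin{theorem}\label{asymptotic}
Let
\[
\gamma_*=\inf_T\ \sup_{0<\theta\le\pi/2}\left(\frac1{T'(\theta)}+\frac{T(\theta)}{\sin\theta}\right),
\]
where $T$ ranges over the functions in $C^1([0,\pi/2])$ with $T(0)=0$ and $T'>0$. Then $2<\gamma_*\le3/\sqrt2$, and
\[
p_*(n)=\frac{n+d_*+o(1)}{n-2}\qquad\text{as }n\to\infty,
\]
where $d_*\in[1,2)$ is determined by $\sqrt{2/d_*}+\sqrt{d_*/2}=\gamma_*$.
\end{theorem}

In particular, \eqref{eq} has no positive solution in flat $\R^n$ for $p\le(n+\frac14)/(n-2)$. For large $n$ the number $\frac14$ can be replaced by any fixed $d<1$. We know of no earlier result excluding all positive solutions, or even all radial ground states, for an exponent above $n/(n-2)$. The sharpness in Theorem \ref{main} refers to the whole class of manifolds: we do not identify the threshold of flat $\R^n$ alone. We also leave the case $p=p_*$ undecided.

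Among related results, Xu \cite{Xu} has obtained Liouville theorems for stable solutions of the mean curvature equation. For the Lorentzian mean curvature operator the threshold is the Sobolev exponent; see Azzollini \cite{Az} for radial solutions and Ma, Wu, Wu and Yu \cite{MWWY} in general. For the Lane--Emden equation on $\mathbb Z^n$, Garay and Novoa \cite{GN} found both subcritical solutions and nonexistence slightly above $n/(n-2)$.

\smallskip

The proof starts from the Jacobi equation on the graph of $u$, which plays the role of the Bochner identity in \cite{Ob,GS}. We turn it into a differential inequality for a function of the level of $u$. For the critical Laplace equation, a reduction of this kind was carried out by Fogagnolo, Malchiodi and Mazzieri \cite{FMM} with an integral over the level sets. We use instead the supremum of $1-(1+|Du|^2)^{-1/2}$, a quantity that goes back to Payne and Philippin \cite{PP}. Related comparisons of the gradient with that of model solutions appear in \cite{EGM,SG}. As in the work of Colombo, Magliaro, Mari and Rigoli \cite{CMMR} on minimal graphs, the volume growth of the graph substitutes for sectional curvature bounds. Sharpness comes from two observations. In the variable $u^{p+1}/(p+1)$ the inequality is monotone in $p$. Moreover, on a rotationally symmetric manifold it says exactly that the warping function is concave.

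\medskip

\textbf{Summary.} Section 2 contains a universal bound for $u$ and a maximum principle on its graph. In Section 3 we derive the differential inequality, and pass from solutions to profiles and back. Section 4 estimates $\sigma_*$ and completes the proofs.

\section{Preliminary estimates}

In this section and the next, $(M,g)$ is complete, of dimension $n\ge3$, with $\ric\ge0$. We write $D$ for its gradient, $\mu$ for its volume measure and $B_R$ for balls about a fixed point. We set
\[
f(t)=t^p,\qquad F(t)=\frac{t^{p+1}}{p+1},\qquad \sigma=\frac p{p+1}.
\]
Let $u$ be a positive solution of \eqref{eq}. Testing the equation with a cut-off function gives $(\inf u)^p\mu(B_R)\le\mu(B_{2R})/R$. Hence $\inf u=0$, by the Bishop--Gromov inequality.

Let $\Sigma\subset M\times\R$ be the graph of $u$, with upward unit normal $N$ and second fundamental form $A$, so that $\operatorname{tr}A=-f(u)$. The symbols $\nabla$ and $\Delta$ refer to $\Sigma$. Define $\theta\in[0,\pi/2)$ by $\tan\theta=|Du|$, and put
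\[
\omega=\cos\theta,\qquad s=\sin\theta.
\]
The volume measure of $\Sigma$ is $\omega^{-1}\mu$. The standard formulas for the height and angle functions read
\begin{gather}
|\nabla u|=s,\qquad \Delta u=-f\omega,\qquad \nabla\omega=-A\nabla u,\label{graph}\\
\Delta\omega=-\big(|A|^2+\ric_{M\times\R}(N,N)\big)\omega+f's^2\le-|A|^2\omega+f's^2,\label{jacobi}
\end{gather}
where $f$ and $f'$ are evaluated at $u$. For a function $\zeta$ on $M$ we have $|\nabla\zeta|\le|D\zeta|$ and $|\langle\nabla u,\nabla\zeta\rangle|=\omega^2|\langle Du,D\zeta\rangle|\le\omega|D\zeta|$. We also note that
\begin{equation}\label{coercive}
\omega|Du|^2\ge\omega^{-1}-1\ge|Du|-1.
\end{equation}

\begin{proposition}[Universal bound]\label{bound}
Let $(M,g)$ be complete with $\ric\ge0$. Then every positive solution of \eqref{eq} satisfies $u\le C(n,p)$.
\end{proposition}

\begin{proof}
All constants depend only on $n$ and $p$. Test \eqref{eq} with $\zeta/(1+u)$, where $\zeta$ is a $1$-Lipschitz cut-off between $B_2$ and $B_3$. By \eqref{coercive} and volume doubling,
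\begin{equation}\label{area}
\int_{B_2}(1+u)^{-2}\omega^{-1}\dd\mu\le C\mu(B_1).
\end{equation}
Now let $\zeta$ be a $1$-Lipschitz cut-off between $B_1$ and $B_2$. Put $m=4np$, $k=2(m+p+1)/(p-1)$, $\Psi=u^m\zeta^k$, and
\[
I=\int_\Sigma f^2\omega\Psi,\qquad J=\int_\Sigma u^{p-1}s^2\Psi,\qquad E=\int_\Sigma\big(u^{m-2}\zeta^k+u^m\zeta^{k-2}\big).
\]
Multiply \eqref{jacobi} by $(2-\omega)\Psi$. Since $|A|^2\ge f^2/n$ and
\[
\int_\Sigma(2-\omega)\Psi\Delta\omega=\int_\Sigma\Big(\Psi|\nabla\omega|^2-(2-\omega)\langle\nabla\omega,\nabla\Psi\rangle\Big)\ge-\int_\Sigma\frac{|\nabla\Psi|^2}\Psi\ge-CE,
\]
we get $I\le2npJ+CE$. Multiplying $\Delta u=-f\omega$ by $f\Psi$ gives
\[
(p+m)J\le I+k\int_\Sigma f\omega u^m\zeta^{k-1}\le\frac54I+CE.
\]
By the choice of $m$, these two inequalities imply $I+J\le CE$. On $\{u\ge1\}$ the integrand of $I+J$ is at least $u^{m+p-1}\zeta^k$, because $\omega+s^2\ge1$. By Young's inequality and the choice of $k$,
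\[
u^m\zeta^{k-2}\le\varepsilon u^{m+p-1}\zeta^k+C_\varepsilon u^{-2}.
\]
Together with \eqref{area}, this yields $E\le2\varepsilon(I+J)+C_\varepsilon\mu(B_1)$. Therefore
\begin{equation}\label{Lq}
\int_{B_1}f^{4n+2}\dd\mu\le I\le C\mu(B_1).
\end{equation}

We conclude by De Giorgi iteration, normalizing $\mu$ so that $\mu(B_1)=1$. Buser's Poincar\'e inequality \cite{Bu}, the Bishop--Gromov inequality and \cite[Theorem 5.1]{HK} give
\[
\|v\|_{(n+1)/n}\le C\big(\|Dv\|_1+\|v\|_1\big)
\]
for Lipschitz functions $v$ vanishing outside $B_1$. Take $v=(u-h)_+\zeta$, where now $0\le\zeta\le1$ vanishes outside $B_1$. Testing \eqref{eq} with $v$ and using \eqref{coercive},
\[
\|Dv\|_1\le\mu\{v>0\}+\int fv\dd\mu+2\int(u-h)_+|D\zeta|\dd\mu.
\]
By \eqref{Lq}, the norm of $f+1$ in $L^{n+1}(B_1\cap\{u>h\})$ is uniformly small for large $h$. So $\int(f+1)v$ can be absorbed, and
\[
\int v\dd\mu\le C\mu\{v>0\}^{\frac1{n+1}}\left(\mu\{v>0\}+\int(u-h)_+|D\zeta|\dd\mu\right).
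\]
Let $Y_i$ be the integral of $(u-(2-2^{-i})H)_+$ over the ball of radius $(1+2^{-i})/2$. For large $H$ we obtain $Y_{i+1}\le C4^iY_i^{1+1/(n+1)}$, and $Y_0\le C/H$ by \eqref{Lq}. Thus $Y_i\to0$ for some $H=H(n,p)$, and $u\le2H$ on $B_{1/2}$. The centre of the ball was arbitrary.
\end{proof}

\begin{corollary}[Maximum principle on the graph]\label{mp}
Let $u$ be as above. Let $z\ge0$ be bounded and locally Lipschitz on $\Sigma$, and smooth with $\Delta z\ge cz$ on $\{z>0\}$, for some $c>0$. Then $z\equiv0$.
\end{corollary}

\begin{proof}
Test \eqref{eq} with $u$ times a cut-off function. By Proposition \ref{bound} and \eqref{coercive}, the part $\Sigma_R$ of $\Sigma$ over $B_R$ has volume at most $CR^n$ for $R\ge1$. Multiplying $\Delta z\ge cz$ by $z\zeta^2$ gives $c\int_\Sigma z^2\zeta^2\le\int_\Sigma z^2|\nabla\zeta|^2$. Hence $Z(R)=\int_{\Sigma_R}z^2$ satisfies $Z(R)\le Z(2R)/(cR^2)$, and so $Z(R)\le C(cR^2)^{-i}(2^iR)^n$ for every $i$. Thus $Z(R)=0$ as soon as $cR^2>2^n$.
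\end{proof}

\section{An auxiliary function and its differential inequality}

Let $u$ be a positive solution and $a=\sup u<\infty$. For $t\in[0,a]$ define
\[
G(t)=\lim_{\delta\to0^+}\ \sup\{1-\omega(x):\ |u(x)-t|<\delta\}.
\]
This function is upper semicontinuous, takes values in $[0,1]$, and satisfies $1-\omega\le G(u)$. We have no gradient bound, so the value $1$ is allowed.

\begin{proposition}[The key inequality]\label{touch}
Let $\psi\in C^2(\R)$. Suppose that $G-\psi$ has a local maximum, relative to $[0,a]$, at a point $t_0$ with $G(t_0)>0$. Then, at $t_0$,
\begin{equation}\label{key}
G(2-G)(\psi''+f')\ge\frac{1-G}{n-1}(f+\psi')(f+n\psi').
\end{equation}
\end{proposition}

\begin{proof}
After adding a constant and $(t-t_0)^4$ to $\psi$, we have $G-\psi\le-(t-t_0)^4$ near $t_0$, with equality at $t_0$. Let $v=1-\omega-\psi(u)$, and for small $\delta$ let
\[
U=\{|u-t_0|<\delta,\ v>-\delta^4/2\}.
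\]
Then $U$ is open and nonempty, $v\le0$ in $U$, and $v=-\delta^4/2$ on $\partial U$. As $\delta\to0$, the function $1-\omega$ tends to $G(t_0)$ uniformly on $U$. In particular $s$ is bounded away from zero there.

Let $\kappa=A(\nabla u,\nabla u)/s^2$. By \eqref{graph} we have $\nabla v=A\nabla u-\psi'\nabla u$, so $|\kappa-\psi'|\le|\nabla v|/s$. By the Cauchy--Schwarz inequality and convexity in $\kappa$,
\[
|A|^2\ge\kappa^2+\frac{(f+\kappa)^2}{n-1}\ge\psi'^2+\frac{(f+\psi')^2}{n-1}-C|\nabla v|\qquad\text{in }U.
\]
Then \eqref{graph} and \eqref{jacobi} give
\[
\Delta v+C|\nabla v|\ge\frac\omega{n-1}(f+\psi')(f+n\psi')-s^2(\psi''+f')\qquad\text{in }U.
\]
If \eqref{key} fails, the right-hand side has a positive lower bound in $U$ for small $\delta$. The same then holds for $\Delta e^{\ell v}=\ell e^{\ell v}(\Delta v+\ell|\nabla v|^2)$ if $\ell$ is large. The function $z=e^{\ell v}-e^{-\ell\delta^4/2}$, extended by zero outside $U$, contradicts Corollary \ref{mp}.
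\end{proof}

\begin{corollary}\label{ode}
Define $P$ on $(0,y_0)$, $y_0=F(a)$, by $P(F(t))=G(t)$. Then $P$ is locally semiconvex, takes values in $(0,1]$, and tends to zero at both endpoints. In the sense of measures,
\begin{equation}\label{ineq}
P''\ge(1+P')\left[(1+nP')K(P)-\frac\sigma y\right].
\end{equation}
Moreover, $1+P'$ is locally bounded below by a positive constant, $y|P'|\le y_0$, and $\inf P'\le-1/n$.
\end{corollary}

\begin{proof}
The right-hand side of \eqref{key} is bounded below independently of $\psi$. Hence \eqref{key} implies
\begin{equation}\label{semi}
\psi''(t_0)\ge-C/G(t_0).
\end{equation}
Suppose that $c=\max\{G(0),G(a)\}>0$, and take $\psi=\ell t(a-t)$ with $\ell>0$. At a maximum point of $G-\psi$ we have $G\ge c$, which contradicts \eqref{semi} for large $\ell$. So $G(0)=G(a)=0$, and $G$ tends to zero at the endpoints by upper semicontinuity.

For $0<t<a$, Hopf's lemma, applied in a ball contained in $\{u>t\}$ and touching $\{u=t\}$, gives a point of $\{u=t\}$ where $Du\ne0$. Thus $G$ is locally bounded away from zero in $(0,a)$. Since \eqref{semi} holds for all test functions, $G$ is locally semiconvex there. Consequently \eqref{key} holds with $\psi=G$ almost everywhere, and the singular part of $G''$ is nonnegative. Since $f'/f^2=\sigma/F$, the change of variable $y=F(t)$ gives \eqref{ineq}.

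Below, $P'$ is the right derivative; it has no downward jumps. Let $\mathcal B$ be the bracket in \eqref{ineq}, which is locally bounded. Then $(1+P')\exp(-\int\mathcal B)$ is nondecreasing. As $P'>0$ at points arbitrarily close to $0$, the lower bound on $1+P'$ follows.

By \eqref{ineq}, the function $y^\sigma(1+P')$ is nondecreasing as long as $P'\ge0$. If it ever exceeded $y_0^\sigma$, it would do so up to $y_0$, and $P$ would be increasing near $y_0$. This is impossible, so $y|P'|\le y_0$.

Finally, suppose that $1+nP'\ge\delta>0$ everywhere. Then $P\le(y_0-y)/n$, and \eqref{ineq} gives $P''\ge c/(y_0-y)$ near $y_0$, with $c>0$. Hence $P'\to+\infty$, a contradiction.
\end{proof}

For a smooth $P$ with $P'>-1$, inequality \eqref{ineq} says that $\LL P\le\sigma$. Its right-hand side is convex in $P'$, which allows solutions to be glued. Let $P_1,P_2$ be smooth strict solutions of \eqref{ineq} on a compact interval, with values in $(0,1)$. Let $\chi$ be smooth and convex, with $\chi(z)=|z|$ for $|z|\ge\eta$. The \emph{regularized maximum} $P=\frac12(P_1+P_2+\chi(P_1-P_2))$ satisfies
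\[
P'=\nu P_1'+(1-\nu)P_2',\qquad P''\ge\nu P_1''+(1-\nu)P_2''
\]
for a function $\nu$ with values in $[0,1]$. It equals $\max\{P_1,P_2\}$ except where it is within $\eta$ of both functions. Hence it is a strict solution for small $\eta$.

\begin{proposition}[From solutions to profiles]\label{down}
Suppose that \eqref{eq} has a positive solution on a complete $n$-dimensional manifold with $\ric\ge0$. Then $\sigma_*\le p/(p+1)$.
\end{proposition}

\begin{proof}
Fix $\sigma<\sigma_1<\sigma_2$ and let $P$ be given by Corollary \ref{ode}. We first rescale it. Take $\lambda=1$ if $\inf P'<-1/n$, and $\lambda\in(1,2)$ if $\inf P'=-1/n$. For $0<\tau<1$ put
\[
\tilde P(\tilde y)=\tau P(y),\qquad\tilde y=\tau y/\lambda.
\]
Then $0<\tilde P\le\tau$, $\tilde P'=\lambda P'$ and $\inf\tilde P'<-1/n$. If $\lambda>1$, we also have $1+\tilde P'\ge1/3$. In both cases
\[
\lambda(1+P')(1+nP')-\lambda^{-1}(1+\tilde P')(1+n\tilde P')=(\lambda-1)\big((n+1)P'+1+\lambda^{-1}\big)\ge0.
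\]
Write $K(z)=k(z)/z$, so that $k\ge0$ and $|k'|\le1$ on $[0,1]$. Multiplying \eqref{ineq} by $\lambda y$, we obtain
\[
\tilde y\tilde P''\ge(1+\tilde P')(1+n\tilde P')\frac{\tilde y}{\tilde P}\,k(P)-\sigma(1+\tilde P')-\sigma(\lambda-1).
\]
Now $|k(P)-k(\tilde P)|\le(1-\tau)P$, and $y|1+n\tilde P'|$ is bounded. So replacing $k(P)$ by $k(\tilde P)$ costs at most $C(1-\tau)(1+\tilde P')$. Thus $\tilde P$ satisfies \eqref{ineq} with $\sigma_1$ in place of $\sigma$, if $\lambda$ and $\tau$ are close to $1$.

We smooth $\tilde P$ by Richberg's method \cite{Ri}. Choose an increasing sequence $(x_i)_{i\in\mathbb Z}$ tending to the endpoints of its domain, and disjoint compact neighbourhoods $N_i=[x_i^-,x_i^+]$ of the $x_i$. On $J_i=[x_i^-,x_{i+1}^+]$, let $P_i$ be a mollification of $\tilde P$ plus $\eta_i\chi_i$. Here $\chi_i$ is smooth, equals $1$ on $[x_i,x_{i+1}]$, and equals $-1$ on $\partial J_i$.

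The right-hand side of \eqref{ineq} is a convex quadratic polynomial in the locally bounded function $\tilde P'$, with continuous coefficients. By Jensen's inequality, mollification preserves \eqref{ineq} on $J_i$ up to a uniformly small error. Passing from $\sigma_1$ to $\sigma_2$ gains the positive margin $(\sigma_2-\sigma_1)(1+P_i')/\tilde y$. Taking first $\eta_i$ and then the mollification radius small, we get $0<P_i<1$, $P_i'>-1$ and $\LL P_i<\sigma_2$. We also get $P_i>\tilde P$ on $[x_i,x_{i+1}]$ and $P_i<\tilde P$ on $\partial J_i$.

It follows that $P_{i-1}>P_i$ at $x_i^-$ and $P_{i-1}<P_i$ at $x_i^+$. The regularized maxima on the $N_i$ therefore glue the $P_i$ into a smooth function $\hat P$ with $\LL\hat P<\sigma_2$. This function can be taken as close to $\tilde P$ as we wish on each $J_i$. In particular we can arrange that $\hat P(0^+)=0$, and that some difference quotient of $\hat P$ is less than $-1/n$. Then $\hat P'(b)<-1/n$ for some $b$, and $\hat P|_{(0,b]}$ is a profile. Hence $\sigma_*\le\sigma_2$.
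\end{proof}

\begin{proposition}[From profiles to solutions]\label{up}
Suppose that $\sigma_*<p/(p+1)$. Then there is a smooth complete metric $\mathrm dr^2+\varphi(r)^2g_{\mathbb S^{n-1}}$ on $\R^n$, with $\varphi'>0$ and $\varphi''\le0$, for which \eqref{eq} has a ground state $u=u(r)$ with $u'<0$ for $r>0$. Moreover $u'\to0$ and $\varphi\to\infty$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Take a profile with $\sup\LL P<\sigma$, and an interior point where $P'<-1/n$. The line of slope $-1/n$ through the corresponding point of the graph is a strict solution of \eqref{ineq}. Locally, it lies below $P$ on the left and above $P$ on the right. Gluing by the regularized maximum, we get a smooth solution of \eqref{ineq} on an interval $(0,y_0)$, still called $P$, which equals $(y_0-y)/n$ near $y_0$.

Let $F(a)=y_0$, and define $\theta(t)\in[0,\pi/2)$ by $1-\cos\theta=P(F(t))$. Define $u(r)$ as the inverse of $r(t)=\int_t^a\cot\theta$, so that $u'=-\tan\theta$ and $s'=-fP'$. Define $\varphi$, up to a constant factor, by
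\begin{equation}\label{R}
R:=\frac\varphi{\varphi'}=\frac{(n-1)s}{f\,(1+P')}.
\end{equation}
Then $(\varphi^{n-1}s)'=\varphi^{n-1}f(u)$, which is \eqref{eq}. Differentiating \eqref{R} gives
\[
-\frac{\varphi\varphi''}{\varphi'^2}=R'-1=\frac{Rf\tan\theta}{F}\,(\sigma-\LL P)\ge0.
\]
Near $r=0$ the pair $(u,s)$ solves $u'=-s/\sqrt{1-s^2}$, $s'=f(u)/n$, with initial value $(a,0)$. So $u$ extends to a smooth even function and $s$ to a smooth odd one. In this region \eqref{R} reads $\varphi'/\varphi=s'/s$, and we choose $\varphi=s/s'(0)$. The metric and $u$ are then smooth at the origin.

Finally, $\varphi^{n-1}s$ is increasing, while $s\to0$ as $u\to0$. Hence $\varphi\to\infty$ as $u\to0$. Since $\varphi\le r$, the variable $r$ ranges over $[0,\infty)$ and the metric is complete.
\end{proof}

\section{Proof of the theorems}

It remains to locate $\sigma_*$. The lower bounds come from the solutions just constructed. For $n/(n-2)<p<(n+2)/(n-2)$ put
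\[
\alpha=\frac2{p-1},\quad\beta=\frac{p+1}2,\quad j_0=n-2-\alpha,\quad q_0=(n-2)\Big(1-\frac{j_0}n\Big),\quad w_0=\frac{\alpha\beta}{j_0}.
\]
In this range $0<j_0<(n-2)/2<q_0$ and $(p+1)j_0<n$.

\begin{lemma}\label{phase}
Let $n/(n-2)<p<(n+2)/(n-2)$, and let $u$ and $\varphi$ be as in Proposition \ref{up}. Set
\[
j=\frac{Rf}s=\frac{n-1}{1+P'},\qquad q=\frac{Rs}u,\qquad w=\frac{s^2}{2F}=\frac{\beta q}j.
\]
Then $jq^p\le j_0q_0^p$ for all $r>0$, and $\limsup_{r\to\infty}w\ge w_0$.
\end{lemma}

\begin{proof}
A dot denotes the derivative with respect to $\log\varphi$, which tends to $+\infty$ with $r$. With $\rho=R'-1\ge0$, we have
\begin{equation}\label{system}
\frac{\dot{j}}j=n-j-\frac{pq}\omega+\rho,\qquad\frac{\dot q}q=j-(n-2)+\frac q\omega+\rho.
\end{equation}
The second equation forces $q\le n-2$, since otherwise $q$ blows up in finite time. Combining the two equations,
\begin{equation}\label{mono}
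\big(\log(jq^p)\big)^{\displaystyle\cdot}\ge(p-1)(j-j_0).
\end{equation}
The quantity $L=j/n+q/(n-2)$ satisfies
\[
\dot L=(L-1)(q-j)+\Big(\frac{n+2}{n-2}-p\Big)\frac{jq}n+\Big(\frac1\omega-1\Big)q\Big(\frac q{n-2}-\frac{pj}n\Big)+\rho L.
\]
If $j\le j_0$ and $L>1$, then $q>q_0$ and the last three terms are nonnegative, so $\dot L>0$. Consider the locally Lipschitz function
\[
V=\begin{cases}q\,(j/j_0)^{1/p}&\text{if }j\ge j_0,\\ q_0+(n-2)(L-1)&\text{if }j\le j_0.\end{cases}
\]
By the above, $V$ is nondecreasing wherever $V>q_0$. Suppose that $V=V_1>q_0$ at some time. From then on $V\ge V_1$, and \eqref{system} gives
\[
\frac{\dot q}q\ge V_1-q_0\quad\text{if }j\le j_0,\qquad\frac{\dot q}q\ge\frac{2j_0}n-\frac{q_0}{j_0}(j-j_0)\quad\text{if }j\ge j_0.
\]
By \eqref{mono}, the derivative of $\log q+C\log V$ has a positive lower bound if $C$ is large. Since $q\le n-2$, we get $V\to\infty$ and hence $j\to\infty$. Then $q\to\infty$ by \eqref{system}, a contradiction.

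Thus $V\le q_0$. For $j\ge j_0$ this is the first claim. For $j\le j_0$ it gives $jq^p\le(n-2)^pj(1-j/n)^p$, and the right-hand side increases on $[0,j_0]$ up to $j_0q_0^p$.

Suppose now that $w\le w_1<w_0$ for large $r$. As $\omega\to1$, the first equation in \eqref{system} gives
\[
\liminf_{r\to\infty}j\ge\frac n{1+pw_1/\beta}>\frac n{1+pw_0/\beta}=j_0.
\]
Then $jq^p\to\infty$ by \eqref{mono}, against the first claim.
\end{proof}

\begin{lemma}\label{test}
Let $n/(n-2)<p<(n+2)/(n-2)$ and $\sigma_*<p/(p+1)$. Let $T\in C^1([0,\pi/2])$ satisfy $T(0)=0$, $T'>0$ and $T'(0)^2w_0>1$. Then, at some $\theta\in(0,\pi/2)$,
\begin{equation}\label{necessary}
\frac{(n-1)^{p+1}}{\beta^p}\Big(\frac{\sin\theta}T\Big)^{2p}\Big(1+\frac{\sin\theta}{TT'}\Big)^{-(p+1)}\le j_0q_0^p.
\end{equation}
\end{lemma}

\begin{proof}
Along the solution of Proposition \ref{up}, view $\theta$ as a function of $\xi=\sqrt{2F(u)}$. Since $s/\xi=\sqrt w$, Lemma \ref{phase} shows that $T(\theta)>\xi$ for some small $\xi$. Near $r=0$ we have $T(\theta)<\xi$. Hence there is a point where $T(\theta)=\xi$ and $T'\,\mathrm d\theta/\mathrm d\xi\le1$. Since $\xi P'=s\,\mathrm d\theta/\mathrm d\xi$, at this point $P'\le s/(TT')$ and $w=s^2/T^2$. Insert these in $jq^p=j^{p+1}(w/\beta)^p$ and apply Lemma \ref{phase}.
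\end{proof}

From now on we write $p=(n+d)/(n-2)$ with $0<d<2$. Then
\begin{equation}\label{d}
j_0=\frac{(n-2)d}{2+d},\qquad w_0=\frac{2\beta}d,\qquad\frac{(n-2)\beta}{n-1}=1+\frac d{2(n-1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By the existence result of \cite{dPG} recalled in the Introduction and Proposition \ref{down}, we have $\sigma_*<(n+2)/(2n)$.

Let $d=1/4$, so that $1<p\le13/4$, and suppose that $\sigma_*\le p/(p+1)$. Take $T=\sqrt{2/p}\,\tan(\theta/2)$. Then $T'(0)^2w_0>8/(2p)>1$. We apply Lemma \ref{test} with this $T$ to exponents decreasing to $p$, and obtain \eqref{necessary} at some $\theta\in[0,\pi/2]$. Since $T'=T/\sin\theta$,
\[
\frac{\sin\theta}{TT'}=\frac{\sin^2\theta}{T^2}=2p\cos^4\frac\theta2=:w\in[p/2,2p].
\]
The function $h(w)=(p+1)w^p(1+w)^{-p-1}$ increases up to $w=p$ and then decreases. Moreover
\[
h(2p)\ge\frac1{2\sqrt e}>\frac3{10},\qquad h(p/2)=\frac{2(p+1)}{p+2}\Big(1+\frac2p\Big)^{-p}\ge\frac3{10}.
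\]
For the second bound, the two factors are at least $4/3$ and $1/4$ when $p\le2$, and at least $3/2$ and $1/5$ when $2\le p\le13/4$. Hence $h(w)\ge3/10$. Since $q_0\le n-2$ and $j_0=(n-2)/9$, inequality \eqref{necessary} yields
\[
\frac3{20}\Big(\frac{n-1}\beta\Big)^{p+1}\le\frac{(n-2)^{p+1}}9.
\]
By \eqref{d} this implies $1.35\le(17/16)^{17/4}\le e^{17/64}<1.31$, which is false.

Therefore \eqref{minmax} defines an exponent $p_*$ satisfying \eqref{bounds}. Statement (i) follows from Proposition \ref{down}. Statement (ii) follows from Proposition \ref{up}, because $\varphi''\le0$ and $0<\varphi'\le1$ give nonnegative sectional curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
\emph{Bounds for $\gamma_*$.} The choice $T=\sqrt2\tan(\theta/2)$ gives $\gamma_*\le3/\sqrt2$, and letting $\theta\to0$ gives $\gamma_*\ge2$. Suppose that there are competitors $T_i$ with suprema $\gamma_i\to2$. Put $v_i=T_i/\sin\theta<\gamma_i$, so that
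\[
T_i'\ge\frac1{\gamma_i-v_i}\ge\frac{4v_i}{\gamma_i^2}.
\]
Let $c_i\to1$ be the smaller root of $c+1/c=\gamma_i$. We have $v_i(0^+)\ge c_i$, and $v_i'\sin\theta=T_i'-v_i\cos\theta>0$ wherever $v_i<c_i$. So $v_i\ge c_i$. Integrate $(\log T_i)'\ge4/(\gamma_i^2\sin\theta)$ from $\theta_0>0$, let $i\to\infty$, and then let $\theta_0\to0$. This gives $\liminf T_i\ge2\tan(\theta/2)$. By Fatou's lemma,
\[
\liminf_{i\to\infty}T_i(\pi/2)\ge\int_0^{\pi/2}\frac{\mathrm d\theta}{2-\sec^2(\theta/2)}=+\infty,
\]
whereas $T_i(\pi/2)<\gamma_i$. Hence $\gamma_*>2$. The function $\gamma(d)=\sqrt{2/d}+\sqrt{d/2}$ decreases on $(0,2]$, with $\gamma(1)=3/\sqrt2$ and $\gamma(2)=2$. So $d_*\in[1,2)$ is well defined.

\smallskip
\emph{Lower bound for $p_*$.} Fix $0<d<d_*$, and a competitor $T$ with supremum $\gamma<\gamma(d)$. From $T'(0)+1/T'(0)\le\gamma$ we get $T'(0)^2>d/2$, hence $T'(0)^2w_0>1$. Suppose that $p_*<p$ for infinitely many $n$, so that \eqref{necessary} holds for these $n$. The functions $\sin\theta/T$ and $T'$ lie between positive constants, while $p\to1$ and $n^{p-1}\to1$. So the left-hand side of \eqref{necessary} is at least $(\gamma^{-2}-o(1))n^2$. By \eqref{d}, the right-hand side is
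\[
\Big(\frac{2d}{(2+d)^2}+o(1)\Big)n^2=\big(\gamma(d)^{-2}+o(1)\big)n^2.
\]
This is a contradiction. Hence $p_*\ge(n+d)/(n-2)$ for large $n$.

\smallskip
\emph{Upper bound for $p_*$.} Fix $d_*<d<2$ and $\gamma\in(\gamma(d),\gamma_*)$. The larger root $\lambda$ of $\lambda+1/\lambda=\gamma$ satisfies $\lambda^2>2/d$. Consider the planar system
\begin{equation}\label{planar}
\dot\xi=\sin\theta,\qquad\dot\theta=\Gamma(\xi)\sin\theta-\xi,
\end{equation}
first with $\Gamma\equiv\gamma$. The origin is an unstable node with eigenvalues $\lambda$ and $1/\lambda$. We follow the branch of its strong unstable manifold on which $\xi>0$ and $\theta/\xi\to\lambda$ at the origin.

We claim that $\dot\theta$ vanishes at a point with $\theta<\pi/2$. While $\dot\theta>0$ we have $\xi<\gamma$, so this phase cannot last forever with $\theta<\pi/2$. Thus, if the claim fails, the orbit is a graph $\xi=T(\theta)$ over $[0,\pi/2)$, with $1/T'+T/\sin\theta=\gamma$. For $\tau<1$ close to $1$, the function $T(\tau\theta)$ is then a competitor with supremum at most $\gamma/\tau<\gamma_*$, which is impossible.

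At the first zero of $\dot\theta$ we have $\ddot\theta=-\sin\theta<0$. So the orbit reaches a value $\xi_1$ where $\dot\theta<0$, while staying in $0<\theta<\pi/2$. As $\xi\to0$,
\[
\frac{\gamma\xi\cot\theta}2\longrightarrow\frac{1+\lambda^{-2}}2<\frac{2+d}4.
\]
Choose $c<(2+d)/4$ and $\xi_0<\xi_1$ such that this quantity is less than $c$ on $(0,\xi_0]$. Now take $\Gamma=\gamma+\varepsilon\chi$, where $\chi$ is smooth, vanishes for $\xi\le\xi_0/2$, and has $\chi'>0$ for $\xi>\xi_0/2$. For small $\varepsilon>0$ the perturbed orbit keeps the properties above, with $\Gamma$ in place of $\gamma$.

Put $P=1-\cos\theta$ and $y=\xi^2/2$, for $0<\xi\le\xi_1$. This function does not depend on $n$. It satisfies $1+P'=\Gamma\sin\theta/\xi>0$, and $P'<0$ at the right endpoint. So it is a profile for all large $n$. Substituting in \eqref{L},
\[
\LL P=\frac12+\frac{\Gamma\xi\cot\theta}{2(n-1)}-\frac{\xi\Gamma'}{2\Gamma}.
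\]
For $\xi\le\xi_0$ this is at most $\frac12+c/(n-1)$. On $[\xi_0,\xi_1]$ it is less than $\frac12$ for large $n$, since $\Gamma'>0$ there. On the other hand,
\[
(n-1)\Big(\frac p{p+1}-\frac12\Big)\longrightarrow\frac{2+d}4>c.
\]
Hence $\sigma_*<p/(p+1)$, that is, $p_*<(n+d)/(n-2)$, for large $n$.
\end{proof}

\end{document}
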